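\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bG}{\mathbb G}
\newcommand{\hbG}{\widehat{\mathbb G}}
\newcommand{\cF}{\mathcal F}
\newcommand{\bi}{\mathbf i}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\title{Sharp Scaling Fourier Inequalities for the Quantum $az+b$ Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

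\begin{document}

\begin{abstract}
Wu and Yang proved that the scaling Hausdorff--Young constant $H_{p,\theta}$ of the real quantum $az+b$ group is less than one for $1<p<2$ and $0<\theta<1$.
We show that $1-H_{p,\theta}$ is comparable to $\min\{q^2,\vartheta\log\frac1{q\vartheta}\}$, where $\vartheta=\min\{\theta,1-\theta\}$, uniformly in $\theta$ and in the deformation parameter $0<q<1$.
When $q$ or $\vartheta$ is small, we express $H_{p,\theta}$ exactly through the norms of scalar $q$-Hankel transforms, and we prove that this formula does not extend to all parameters.
We also find the order of the gap in the scaling Young inequality in Region~II, and a universal gap for locally compact quantum groups with nontrivial scaling constant.
\end{abstract}

\maketitle

\section{Introduction}

The best constant in the Hausdorff--Young inequality on the real line was found by Babenko \cite{Bab} in 1961 for even conjugate exponents, and by Beckner \cite{Bec} in 1975 in general.
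In 1977, Fournier \cite{Fou} proved that the constant stays uniformly away from one on unimodular groups without compact open subgroups.
Sharp constants have recently been obtained by Qiu and Xiong \cite{QX} for noncommutative Euclidean spaces, and by Wu and Yang \cite{WYa} for large classes of Lie groups.

Cooney \cite{Coo} and Caspers \cite{Cas} extended the inequality to the locally compact quantum groups of Kustermans and Vaes \cite{KV}.
Fournier's theorem fails in this setting.
Wu and Yang \cite{WYb} showed that the real quantum $az+b$ group of Woronowicz \cite{Wor}, with parameter $0<q<1$, has constant one but no group-like projection of finite Haar weight.
In \cite{WY}, they extended the twisted Fourier transforms of Youn \cite{You} to a family of scaling Fourier transforms, with norms $H_{p,\theta}$.
Their main result is that $H_{p,\theta}<1$ for the real quantum $az+b$ group when $1<p<2$ and $0<\theta<1$ \cite[Proposition 9.3]{WY}.
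It implies that the scaling Young constant in Region~II is less than one away from the vertices of a polygon.
The proof applies Harnack's inequality along a full period $\pi/\log(1/q)$ of the scaling group.
Its bound therefore degenerates as $q\to1$, and it determines neither the constant nor the order of the gap.

In this paper, we find that order for all $q$ and $\theta$. Put
\[
 \vartheta=\min\{\theta,1-\theta\},\qquad
 \Psi(q,\vartheta)=\min\Bigl\{q^2,\ \vartheta\log\frac1{q\vartheta}\Bigr\}.
\]
Theorem~\ref{thm:gap} states that, with absolute constants $c,C>0$,
\begin{equation}\label{eq:gap}
 c\,(p-1)(2-p)\,\Psi(q,\vartheta)\le 1-H_{p,\theta}\le C\,\Psi(q,\vartheta).
\end{equation}
Theorem~\ref{thm:young} gives the corresponding two-sided estimate for the Young constant.

We also identify the constant itself.
Let $h_{p,N}$ be the norm of the $q$-Hankel transform of Koornwinder and Swarttouw \cite{KS},
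\[
 f\longmapsto\Bigl(\sum_{j\in\bZ}q^{2j}J_N(q^{i+j};q^2)f(j)\Bigr)_{i\in\bZ},
\]
from $\ell^p(\bZ,q^{2j})$ to $\ell^{p'}(\bZ,q^{2i})$, where $J_N$ is the Hahn--Exton $q$-Bessel function.
By Theorem~\ref{thm:exact}, there are $c_p,D_p>0$ such that
\begin{equation}\label{eq:exact}
 H_{p,\theta}=\max_{N\ge0}\,q^{(2/p-1)\vartheta N}h_{p,N}
 \qquad\text{if }\ \min\{q,\vartheta\}\le c_p(1-q)^{D_p}.
\end{equation}
This covers every $\theta$ when $q$ is small, and a neighbourhood of both endpoints for every $q$.
It gives the leading term of the gap as $q\to0$ and as $\vartheta\to0$.
It also shows that, for small $q$, the function $\theta\mapsto H_{p,\theta}$ is constant outside two short end intervals.
A polynomial restriction in \eqref{eq:exact} is unavoidable: the formula is false when $(1-q)^{1/D_p}\le\vartheta\le c_p$ (Proposition~\ref{prop:fail}).
We do not determine the exact constant outside the range in \eqref{eq:exact}, and we have no closed form for $h_{p,N}$.

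The main tool is a Schatten class inequality valid on every locally compact quantum group.
It yields a universal gap whenever the scaling constant is not one (Theorem~\ref{thm:universal}).
By \cite{VD}, this applies to the quantum $ax+b$ group and to the quantum $az+b$ groups at roots of unity.
The inequality is modelled on that of Kato, Seiler and Simon \cite[Theorem 4.1]{Sim}.
A version for crossed products appears in \cite{WYa}, and related Hilbert--Schmidt estimates occur in the uncertainty principles of \cite{CK,JLW}.
From \cite{WY} we take the matrix model and the use of Harnack's inequality on near extremizers.
The scheme of first locating the near extremizers and then linearizing is familiar from stability theory; see \cite{Chr}.

Section 2 collects the background.
Section 3 proves the Schatten class inequality, and Section 4 applies it to near extremizers.
Section 5 relates the quantum $az+b$ group to the $q$-Hankel transforms and constructs test vectors.
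Section 6 proves \eqref{eq:gap} and \eqref{eq:exact}.
Section 7 treats Young's inequality.

\section{Preliminaries}

Unless stated otherwise, $1<p<2$, and we put $\kappa=\kappa_p=1/p-1/2$ and $\gamma=2/p'=1-2\kappa$.
The letters $c,C$ denote positive constants that depend only on the Lebesgue exponents and may change from line to line.
In particular, they do not depend on $\theta$, on $q$, or on the quantum group.
We write
\[
 u\prec\ve\quad\text{to mean}\quad u\le C\ve^{c},
\]
and ``$\ve$ is small'' means $0<\ve\le c$.

\subsection{The spatial $L^p$ spaces}
We use the notation of \cite[Section 2]{WY} for a locally compact quantum group $\bG=(\mathcal M,\Delta,\varphi,\psi)$.
Thus $W$ is the multiplicative unitary, $\lambda(\omega)=(\omega\otimes\iota)(W)$, and $\tau,R,\delta,\nu$ are the scaling group, unitary antipode, modular element and scaling constant.
We write $L^r(\bG)$ for the spatial $L^r$ space, $\int$ for its integral, and $d,\hat d$ for the densities of $\varphi,\hat\varphi$.
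For $0\ne x=w_x|x|\in L^r(\bG)$, put $N_r(x)=w_x|x|^{r-1}/\|x\|_r^{r-1}$.
We need two facts for $1<r,s<\infty$.
\begin{enumerate}
\item[(P1)] If $\|y\|_{r'}\le1$ and $\Re\int xy\ge(1-\ve)\|x\|_r$, then $\|y-N_r(x)^*\|_{r'}\prec\ve$. This follows from the Clarkson inequalities \cite[Section 5]{PX}.
\item[(P2)] The Mazur map $x\mapsto w_x|x|^{r/s}$ from the unit ball of $L^r$ to $L^s$ is H\"older continuous of order $\min\{1,r/s\}$, with a constant depending only on $r,s$ \cite{Ric}.
\end{enumerate}
The Schatten classes are denoted by $S_r$, with the operator norm at $r=\infty$.

\begin{lemma}\label{lem:block}
Suppose that $\|T\|_{S_r}\le1$ and $\Re\langle Tu,v\rangle\ge1-\ve\ge0$ for unit vectors $u,v$.
Write $T$ as a block matrix from $\mathbb Cu\oplus u^\perp$ to $\mathbb Cv\oplus v^\perp$.
Then the off-diagonal blocks have norm at most $\sqrt{2\ve}$, and the lower right block has $S_r$ norm at most $(r\ve)^{1/r}$.
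\end{lemma}
\begin{proof}
The first assertion follows from $\|Tu\|,\|T^*v\|\le1$.
The second holds because deleting the off-diagonal blocks does not increase the $S_r$ norm.
\end{proof}

\subsection{The scaling Fourier transform}
The transform $\cF_p^{(\zeta)}:L^p(\bG)\to L^{p'}(\hbG)$ is given on an analytic core by
\[
 \cF_p^{(\zeta)}([xd^{1/p}])=\nu^{-i\kappa\zeta/p'}[\hat\tau_{i\kappa\zeta}(\lambda(x\varphi))\hat d^{1/p'}],
\]
and $H_{p,\theta}=H_{p,\theta}(\bG)=\|\cF_p^{(\theta)}\|$.
The following properties are in \cite[Section 3]{WY}.
\begin{enumerate}
\item[(F1)] The function $\zeta\mapsto\cF_p^{(\zeta)}(x)$ is continuous on $0\le\Re\zeta\le1$, analytic inside, and bounded by $\|x\|_p$. An imaginary shift of $\zeta$ composes the transform with the isometry induced by some $\hat\tau_t$.
\item[(F2)] The map $x\mapsto R(x^*)$ induces multiplicative, conjugate-linear, isometric involutions $\mathcal J$ of the spaces $L^r(\bG)$, and $\cF_p^{(\theta)}(\mathcal Jx)=\nu^{-i/(2pp')}\cF_p^{(1-\theta)}(x)^*$. Hence $H_{p,\theta}=H_{p,1-\theta}$.
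\item[(F3)] The function $\log H_{p,\theta}\le0$ is convex in $\gamma\in[0,1]$.
\end{enumerate}
Since $p=4/3$ corresponds to $\gamma=1/2$, and $2\min\{\gamma,1-\gamma\}\ge(p-1)(2-p)$, (F3) gives
\begin{equation}\label{eq:reduce}
 1-H_{p,\theta}\ge(p-1)(2-p)(1-H_{4/3,\theta}).
\end{equation}

For $x\in L^p(\bG)$ and $y\in L^p(\hbG)$, put
\[
 B_\zeta(x,y)=\int\cF_p^{(\zeta)}(x)\,y,\qquad
 \mathsf b_\sigma(x,y)=\sup_{\Re\zeta=\sigma}|B_\zeta(x,y)|.
\]
We call $(x,y)$ an \emph{$\ve$-extremal pair} for $(p,\theta)$ if $\|x\|_p=\|y\|_p=1$ and $\Re B_\theta(x,y)\ge1-\ve$.
For such a pair the three-lines theorem gives
\begin{equation}\label{eq:three}
 1-\ve\le\mathsf b_\sigma(x,y)^{\theta/\sigma},\qquad 0<\theta\le\sigma\le1.
\end{equation}

\begin{lemma}\label{lem:log}
Suppose that $0<\theta\le1/2$ and that an $\ve$-extremal pair satisfies $\mathsf b_{1/2}(x,y)\prec\ve$. Then $\ve\ge c\,\theta\log(1/\theta)$.
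\end{lemma}
\begin{proof}
We may assume that $\ve$ is small and $\ve\le\sqrt\theta$.
Then \eqref{eq:three} gives $e^{-2\ve}\le\ve^{c\theta}\le\theta^{c\theta/2}$.
\end{proof}

\section{A Schatten class inequality}

\begin{theorem}\label{thm:KSS}
Suppose that $\bG$ is a locally compact quantum group, and that $a\in L^{1/\kappa}(\bG)$ and $b\in L^{1/\kappa}(\hbG)$ have norm one.
Define operators from $L^2(\bG)$ to $L^2(\hbG)$ by
\[
 T_\zeta\xi=b\,\cF_p^{(\zeta)}(\xi a),\qquad T'_\zeta\xi=\cF_p^{(\zeta)}(\xi a)\,b.
\]
Then, for $\theta=\Re\zeta\in[0,1]$,
\[
 \|T_\zeta\|_{S_{1/(\kappa(1-\theta))}}\le1,\qquad \|T'_\zeta\|_{S_{1/(\kappa\theta)}}\le1.
\]
\end{theorem}
\begin{proof}
Let $x\in\mathfrak N_\varphi$ and $y\in\mathfrak N_{\hat\varphi}^*$, and put $\xi_0=[xd^{1/2}]^*$ and $\eta_0=\widehat\Lambda(y^*)$.
For $\xi\in L^2(\bG)$, let $\omega_\xi=\langle\,\cdot\,\xi,\xi_0\rangle$ be the functional with density $\xi[xd^{1/2}]$.
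It lies in $L^1\cap L^2$, and its $L^2$ and $L^p$ representatives are $\xi x$ and $\xi[xd^\kappa]$.
Hence $\lambda(\omega_\xi)\in\mathfrak N_{\hat\varphi}$, so that $y\lambda(\omega_\xi)\in\mathfrak N_{\hat\varphi}\cap\mathfrak N_{\hat\varphi}^*$.
We can therefore define a bounded analytic family, bilinear in $(x,y)$, by
\[
 A_z(x,y)\xi=\widehat\nabla^{(1-z)/2}\widehat\Lambda(y\lambda(\omega_\xi)),\qquad0\le\Re z\le1.
\]
For $\Re z=1$, Plancherel's identity gives $\|A_z(x,y)\|\le\|x\|\|y\|$.
For $\Re z=0$, we have $\|A_z(x,y)\xi\|=\|\lambda(\omega_\xi)^*\eta_0\|$.
Summing over orthonormal bases, we obtain
\[
 \|A_z(x,y)\|_{S_2}^2=\sum_{i,j}|\langle W(\xi_i\otimes\eta_j),\xi_0\otimes\eta_0\rangle|^2
 =\|[xd^{1/2}]\|_2^2\,\|[\hat d^{1/2}y]\|_2^2.
\]
The interpolation space $(L^2,L^\infty)_{[\gamma]}$ is isometrically $L^{1/\kappa}$, and the intersection of the couple is $\mathfrak N_\varphi$ \cite[Section 3]{Cas}.
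We use the adjoint embedding for $y$.
Bilinear Stein interpolation gives
\[
 \|A_\gamma(x,y)\|_{S_{1/\kappa}}\le\|[xd^\kappa]\|_{1/\kappa}\,\|[\hat d^\kappa y]\|_{1/\kappa}.
\]
Now $A_\gamma(x,y)\xi=[\hat d^\kappa y]\,\cF_p^{(0)}(\xi[xd^\kappa])$.
By density, $\|T_0\|_{S_{1/\kappa}}\le1$.

By (F2), $T'_1\xi$ is a unimodular multiple of $\bigl(b^*\cF_p^{(0)}(\mathcal J\xi\,\mathcal Ja)\bigr)^*$, so $\|T'_1\|_{S_{1/\kappa}}\le1$.
By (F1), these two bounds persist on the lines $\Re\zeta=0$ and $\Re\zeta=1$, respectively.
Both families are contractive on the whole strip, by H\"older's inequality and (F1).
Interpolation in $\zeta$ finishes the proof.
\end{proof}

\section{Near extremizers and a universal gap}

In this section, $\bG$ is arbitrary, $0<\theta\le1/2$, and $(x,y)$ is an $\ve$-extremal pair with $\ve$ small.
Write $x=\xi a$ and $y=\eta b$, where
\[
 \xi=w_x|x|^{p/2},\quad a=|x|^{1-p/2},\qquad \eta=w_y|y|^{p/2},\quad b=|y|^{1-p/2}.
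\]

\begin{lemma}\label{lem:rankone}
For all unit vectors $\xi'\in L^2(\bG)$ and $\eta'\in L^2(\hbG)$,
\[
 \bigl\|b\,\cF_p^{(\theta)}(\xi'a)-\langle\xi',\xi\rangle\eta^*\bigr\|_2\prec\ve,\qquad
 \bigl|B_\theta(\xi'a,\eta'b)-\langle\xi',\xi\rangle\langle\eta',\eta\rangle\bigr|\prec\ve.
\]
\end{lemma}
\begin{proof}
We have $\|T_\theta\|_{S_{2/\kappa}}\le1$ and $\langle T_\theta\xi,\eta^*\rangle=B_\theta(x,y)$.
Lemma~\ref{lem:block} gives the first estimate, and pairing with $\eta'$ gives the second.
\end{proof}

Since $\delta^{it}$ is group-like, $(1\otimes\delta^{it})W(1\otimes\delta^{-it})=W(\delta^{it}\otimes1)$.
Thus $\alpha_t=\Ad\delta^{it}$ is an automorphism group of $\widehat{\mathcal M}$, with $\alpha_t(\lambda(u\varphi))=\lambda(\delta^{it}u\varphi)$.
It preserves $\hat\varphi$ by Plancherel's identity, and it commutes with $\hat\tau$ because $\tau$ fixes $\delta$.
Its isometric extensions to the spaces $L^r(\hbG)$ satisfy
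\begin{equation}\label{eq:cov}
 \cF_p^{(\zeta)}(\delta^{it}x)=\alpha_t(\cF_p^{(\zeta)}(x)),\qquad
 B_\zeta(\delta^{it}x,\alpha_t(y))=B_\zeta(x,y).
\end{equation}

\begin{proposition}\label{prop:dich}
Suppose that $p=4/3$. Then at least one of the following holds.
\begin{enumerate}
\item $\mathsf b_{1/2}(x,y)\prec\ve$, and $\|P\xi\|_2\prec\ve$ for every eigenprojection $P$ of $\delta$.
\item $\delta$ has an eigenvector, and $\sup_t\|\alpha_t(|\eta^*|)-|\eta^*|\|_2\prec\ve$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\chi(t)=\langle\delta^{it}\xi,\xi\rangle$, $D(t)=\|\alpha_t(|\eta^*|)-|\eta^*|\|_2$ and $e=w_yb=N_{4/3}(y)$.
By (P1), $\|\cF_p^{(\theta)}(x)-e^*\|_4\prec\ve$.
Apply Lemma~\ref{lem:rankone} to $\xi'=\delta^{it}\xi$, use \eqref{eq:cov}, and multiply on the left by $w_y$.
This gives
\[
 \bigl\|e\,\alpha_t(e^*)-\chi(t)|\eta^*|\bigr\|_2\prec\ve.
\]
Write the same estimate at $-t$, apply $\alpha_t$, and take adjoints.
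The result is
\[
 \bigl\|e\,\alpha_t(e^*)-\chi(t)\alpha_t(|\eta^*|)\bigr\|_2\prec\ve.
\]
Hence $|\chi(t)|D(t)\le\ve_1^3$ for all $t$, where $0<\ve_1\prec\ve$.

If $\delta$ has an eigenvector and $\sup D\le\ve_1$, then (2) holds.
Otherwise let $m=\lceil1/\ve_1\rceil$. We claim that there are $t_0,\dots,t_{m-1}$ with
\[
 D(t_i)\le\ve_1,\qquad |\chi(t_i-t_j)|\le\ve_1\quad(i\ne j).
\]
If $\sup D>\ve_1$, use continuity to choose $t_i$ with $D(t_i)=i\ve_1^2$.
The triangle inequality gives $D(t_i-t_j)\ge\ve_1^2$, and the claim follows.
If $\sup D\le\ve_1$, then $\delta$ has no eigenvectors.
By Wiener's theorem the set $\{|\chi|>\ve_1\}$ has density zero, so the $t_i$ can be chosen successively.

Put $\xi_i=\delta^{it_i}\xi$ and $\varrho=\frac1m\sum_i|\xi_i\rangle\langle\xi_i|$.
Then $\Tr\varrho=1$, and the Gram matrix of the $\xi_i$ shows that $\|\varrho\|\le2\ve_1$.
Testing $\varrho$ on $P\xi$ gives $\|P\xi\|_2^2\le2\ve_1$.

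Finally, write $y=b'\eta$ with $b'=|\eta^*|^{1/2}$, and form $T'_\zeta$ from $a$ and $b'$.
By (P2), $\|\alpha_{t_i}(b')-b'\|_4\prec\ve$.
So \eqref{eq:cov} gives $|B_\zeta(x,y)|\le\|T'_\zeta\xi_i\|+C\ve^c$ for each $i$.
For $\Re\zeta=1/2$, Theorem~\ref{thm:KSS} gives
\[
 \frac1m\sum_i\|T'_\zeta\xi_i\|^2=\Tr(|T'_\zeta|^2\varrho)\le\|T'_\zeta\|_{S_8}^2\|\varrho\|_{S_{4/3}}\le(2\ve_1)^{1/4}.
\]
This proves (1).
\end{proof}

\begin{theorem}\label{thm:universal}
There is an absolute constant $c>0$ with the following property.
Suppose that the modular element of a locally compact quantum group $\bG$ has no eigenvectors, which is always the case if $\nu\ne1$.
Then, for $1<p<2$ and $0<\theta<1$,
\[
 H_{p,\theta}(\bG)\le1-c\,(p-1)(2-p)\,\vartheta\log(1/\vartheta).
\]
\end{theorem}
\begin{proof}
By (F2) and \eqref{eq:reduce}, we may assume that $p=4/3$ and $\theta\le1/2$.
Proposition~\ref{prop:dich} and Lemma~\ref{lem:log} show that every small $\ve>1-H_{4/3,\theta}$ is at least $c\,\theta\log(1/\theta)$.
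This proves the estimate.
If $\nu\ne1$, the relation $\sigma_t^\varphi(\delta)=\nu^t\delta$ gives $\sigma_t^\varphi(P)P=0$ for every eigenprojection $P$ and every $t\ne0$.
Letting $t\to0$ gives $P=0$.
\end{proof}

\section{Quantum $az+b$}

From now on, $\bG$ is the real quantum $az+b$ group with parameter $0<q<1$.

\subsection{The matrix model}
We follow \cite[Section 9]{WY}.
Both $L^r(\bG)$ and $L^r(\hbG)$ are realized as $S_r(\ell^2(\bZ^2))$.
Write $X(k,\ell;k',\ell')=\langle Xe_{k',\ell'},e_{k,\ell}\rangle$, and let $\bk,\bl$ be the operators that multiply $e_{k,\ell}$ by $k$ and $\ell$.
Then $\nu=1$, $\delta=q^{2\bk}$ and $\tau_t=\Ad\delta^{-it}$.
The real numbers $c_n(t)$ are the Fourier coefficients of the unimodular function
\[
 F_q(tz)=\prod_{k\ge0}\frac{1+q^{2k}tz^{-1}}{1+q^{2k}tz}=\sum_{n\in\bZ}c_n(t)z^n,\qquad t\in q^{\bZ},\ z\in\T.
\]
Put $\mathsf a(j,n)=c_n(q^{j+n+1})$.
Baaj's identities \cite[Appendix A]{Baaj}, also recorded in \cite[Section 3.2]{WYb}, read
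\begin{equation}\label{eq:baaj}
 \mathsf a(j,n)=(-q)^n\mathsf a(j+n,-n)=(-q)^{-j}c_j(q^{1-n})=c_{-j}(q^{1-j-n}).
\end{equation}
For $N\ge0$, we have $\mathsf a(j,-N)=J_N(q^j;q^2)$; see \cite{KS}.

For $\bi=(k,\ell;k',\ell')\in\bZ^4$, call $n=k'-k$ its \emph{frequency} and $\ell+k'-\ell'$ its \emph{degree}.
By \cite[proof of Theorem 9.6]{WY}, the ordinary transform of the matrix unit $E_{\bi}$ is
\[
 \cF_p^{(0)}(E_{\bi})=\sum_{v\in\bZ}q^{\gamma(v+\ell'-k'-1)}c_n(q^{v+\ell'-k})\,|e_{\ell-\ell'+n,v-k}\rangle\langle e_{\ell-\ell',v}|.
\]
The scaling parameter multiplies this by $q^{-2\kappa\zeta n}$.
In particular, $\alpha_t=\Ad q^{-2it\bl}$. Put
\begin{gather*}
 K_\zeta(j,n)=q^{\gamma j-2\kappa\zeta n}\mathsf a(j,n),\\
 \Sigma_j\bi=(\ell-\ell',\ j+1+k'-\ell';\ \ell-\ell'+n,\ j+1+n-\ell').
\end{gather*}
Then
\begin{equation}\label{eq:form}
 B_\zeta(X,Y)=\sum_{\bi\in\bZ^4}\sum_{j\in\bZ}K_\zeta(j,n)\,X(\bi)\,Y(\Sigma_j\bi).
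\end{equation}

Each $\Sigma_j$ is an involution of $\bZ^4$ that preserves frequency and degree.
It commutes with the frequency-preserving involution $\bi^\flat=(-k',\ell'-k';-k,\ell-k)$.
Put $X^\flat(\bi)=X(\bi^\flat)$, which defines a trace-preserving $*$-anti-automorphism.
For $z\in\T$, put $R_zX=z^{\bl}Xz^{\bk-\bl}$; this multiplies the entries of degree $m$ by $z^m$.
From \eqref{eq:form},
\begin{equation}\label{eq:sym}
 B_\zeta(X,Y)=B_\zeta(Y,X)=B_\zeta(X^\flat,Y^\flat)=B_\zeta(R_zX,R_{\bar z}Y).
\end{equation}
We denote by $X_n$ the part of $X$ of frequency $n$, and by $X^{[m]}$ its part of degree $m$.
Both projections are averages of isometries, so they are contractive on every $S_r$.

For $N\ge0$, put $\rho_N=q^{N+\gamma}$ and
\[
 G_N(z)=\prod_{k\ge0}\frac{1-q^{2k+4\kappa}\rho_Nz^{-1}}{1-q^{2k}\rho_Nz}
 =\exp\sum_{l\ge1}\frac{\rho_N^l(z^l-q^{4\kappa l}z^{-l})}{l(1-q^{2l})}.
\]
The first two identities in \eqref{eq:baaj} give
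\begin{equation}\label{eq:symbol}
\begin{split}
 \sum_jK_\zeta(j,-N)z^j&=q^{2\kappa\zeta N}G_N(z),\\
 \sum_jK_\zeta(j,N)z^j&=(-z)^{-N}q^{2\kappa(1-\zeta)N}G_N(z).
\end{split}
\end{equation}
In particular, $\sup_n\sum_j|K_\zeta(j,n)|<\infty$, so \eqref{eq:form} converges absolutely on $S_2\times S_2$.
For $z\in\T$, the number $z^l-q^{4\kappa l}z^{-l}$ has modulus at most $1-q^{2l}+2l|z-1|$, and real part at most $1-q^{2l}$.
Hence
\begin{equation}\label{eq:G}
 |G_N(z)|\le\frac1{1-\rho_N},\qquad
 |G_N(z)-1|\le\frac{\rho_N}{(1-\rho_N)^2}\Bigl(1+\frac{2|z-1|}{1-q}\Bigr).
\end{equation}

\subsection{The $q$-Hankel constants}
After absorbing the weights, $h_{p,N}$ is the norm from $\ell^p(\bZ)$ to $\ell^{p'}(\bZ)$ of convolution by $q^{\gamma j}\mathsf a(j,-N)$.
The symbol of this convolution is $G_N$.
Let $\|K_\zeta(\cdot,n)\|$ denote the same norm for $K_\zeta(\cdot,n)$.
By \eqref{eq:symbol}, for $0<\theta<1$,
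\[
 M_{p,\theta}:=\sup_n\|K_\theta(\cdot,n)\|=\max_{N\ge0}q^{2\kappa\vartheta N}h_{p,N}.
\]

\begin{proposition}\label{prop:degree}
On matrices of any fixed degree $m$, the form $B_\theta$ has norm $M_{p,\theta}$. In particular, $H_{p,\theta}\ge M_{p,\theta}$.
\end{proposition}
\begin{proof}
Let $X,Y$ have degree $m$.
Up to relabelling and transposition, they are the direct sums of the blocks
\[
 x_\ell(k,k')=X(k,\ell;k',\ell+k'-m),\qquad y_s(k,k')=Y(m-k',s;m-k,s-k),
\]
and \eqref{eq:form} becomes
\begin{equation}\label{eq:sector}
 B_\zeta(X,Y)=\sum_{k,k'}\sum_{\ell,s}K_\zeta(\ell+s-m-1,k'-k)\,x_\ell(k,k')\,y_s(k,k').
\end{equation}
Minkowski's inequality gives
\[
 \sum_{k,k'}\|x_\bullet(k,k')\|_{\ell^p}^2\le\Bigl(\sum_\ell\|x_\ell\|_2^p\Bigr)^{2/p}\le\|X\|_p^2,
\]
and likewise for $Y$. Therefore
\begin{equation}\label{eq:mink}
 \sum_{k,k'}\|x_\bullet(k,k')\|_{\ell^p}\|y_\bullet(k,k')\|_{\ell^p}\le\|X\|_p\|Y\|_p.
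\end{equation}
This proves the upper bound. Matrices involving a single pair $(k,k')$ give the lower bound.
\end{proof}

Put $\omega_N=q^{N+1}/(1-q^2)$.

\begin{lemma}\label{lem:coef}
For $N\ge0$ and $n\in\bZ$,
\[
 1-c_n(q^{N+1})^2\ge c\min\{1,n^2+\omega_N^2\},\qquad c_0(q^{N+1})\ge1-2\omega_N^2.
\]
Moreover, $c_0(q)=1-q^2+O(q^3)$ as $q\to0$.
\end{lemma}
\begin{proof}
Let $t=q^{N+1}$, $\omega=\omega_N$ and $b_l=t^l/(1-q^{2l})$.
Then $F_q(te^{i\phi})=e^{i\Theta(\phi)}$, where
\[
 \Theta(\phi)=2\sum_{l\ge1}(-1)^l\frac{b_l}{l}\sin l\phi.
\]
Since $1-q^{2l}\ge lq^{l-1}(1-q^2)$, we have $lb_l\le\omega$.
Also $\sum_llb_l\le\omega(1-t)^{-2}\le\omega(1+2\omega)^2$.
Thus $\|\Theta''\|_2^2\le C(\omega^2+\omega^4)$, and $\|\Theta'\|_4\le C\omega$ by the Hausdorff--Young inequality on $\T$.
With $u=n^2+\omega^2$, Parseval's identity gives
\begin{align*}
 m_2&:=\sum_j(j-n)^2c_j(t)^2=\|\Theta'-n\|_2^2\ge u,\\
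 m_4&:=\sum_j(j-n)^4c_j(t)^2=\|\Theta'-n\|_4^4+\|\Theta''\|_2^2\le C(u+u^2).
\end{align*}
By Cauchy--Schwarz, $m_2^2\le(1-c_n(t)^2)m_4$, which proves the first estimate.
The others follow because $c_0(t)$ is the mean of $\cos\Theta$.
Indeed, $\|\Theta\|_2^2\le4\omega^2$, and $\Theta=-2q\sin\phi+O(q^2)$ when $t=q$.
\end{proof}

\begin{proposition}\label{prop:hankel}
For all $0<q<1$ and $N\ge0$,
\[
 c\min\{1,\omega_N^2\}\le1-h_{p,N}\le2\omega_N^2.
\]
Moreover, $h_{p,0}=1-2\kappa q^2+O(q^3)$ as $q\to0$.
\end{proposition}
\begin{proof}
The right inequality follows from $h_{p,N}\ge\mathsf a(0,-N)=c_0(q^{N+1})$.
For the left one, note that $\mathsf a(j,-N)=c_{-N}(q^{j-N+1})=c_{-j}(q^{N-j+1})$.
Lemma~\ref{lem:coef} then gives
\begin{equation}\label{eq:entries}
 1-|\mathsf a(j,-N)|\ge
 \begin{cases}c\min\{1,N^2+\omega_{j-N}^2\},&j\ge N,\\ c\min\{1,j^2+\omega_{N-j}^2\},&j<N.\end{cases}
\end{equation}
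Consider convolution by $q^{zj}\mathsf a(j,-N)$ for $0\le\Re z\le1$.
For $\Re z=1$ it is unitary on $\ell^2$, by \eqref{eq:baaj}.
For $\Re z=0$ its norm from $\ell^1$ to $\ell^\infty$ is $\sup_j|\mathsf a(j,-N)|$.
If $N\ge1$, this supremum is at most $1-c\min\{1,\omega_N^2\}$, and interpolation at $z=\gamma$ proves the claim.

Let $N=0$. Suppose that $J\ge0$, $0<u\le1$, and $|\mathsf a(j,0)|\le e^{-u}$ for $j\le J$.
Multiply the terms with $j>J$ in the analytic family by
\[
 \exp\bigl(u(\tan z/\tan\gamma-1)\bigr).
\]
This factor equals one at $z=\gamma$, has modulus $e^{-u}$ for $\Re z=0$, and is $1+O(u)$ on the strip.
Since $\sum_{j>J}q^j\le2\omega_J$, interpolation gives
\begin{equation}\label{eq:h0}
 h_{p,0}\le e^{-2\kappa u}(1+C_1u\,\omega_J),
\end{equation}
where $C_1$ depends only on $p$.
Take the least $J\ge0$ with $C_1\omega_J\le\kappa$, so that $h_{p,0}\le e^{-\kappa u}$.
If $J\ge1$, then $\omega_0>\kappa/C_1$ forces $q\ge c$, and so $\omega_J=q\omega_{J-1}\ge c$.
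In all cases, \eqref{eq:entries} allows $u=c\min\{1,\omega_0^2\}$.
This proves the left inequality.

For small $q$, we may take $J=0$ and $e^{-u}=c_0(q)$ in \eqref{eq:h0}.
This gives $h_{p,0}\le1-2\kappa q^2+O(q^3)$.
Conversely, let $f(0)=1$, $f(1)=q^{2/p}$, and $f=0$ elsewhere. Then
\[
 h_{p,0}\ge\frac{\sum_{i,j}q^{\gamma(i+j)}\mathsf a(i+j,0)f(i)f(j)}{\|f\|_p^2}
 =\frac{c_0(q)+2q^2c_0(q^2)+q^4c_0(q^3)}{(1+q^2)^{2/p}},
\]
and the right side is $1-2\kappa q^2+O(q^3)$.
\end{proof}

\subsection{Test vectors}
Matrix units give near extremizers for fixed $q$, as in \cite{WYb,WY}.
Uniformity as $q\to1$ requires wave packets.
Two of the three vectors below suffice for the Hausdorff--Young inequality; the third is needed in Section 7.

\begin{proposition}\label{prop:test}
The following statements hold for $1<p\le2$, with an absolute constant $C$.
\begin{enumerate}
\item There is a matrix unit $X$ such that $\langle\cF_p^{(\theta)}(X)e_{0,0},e_{0,0}\rangle\ge1-Cq^2$ for all $\theta$.
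\item For $0<\ve\le1/2$, there are unit vectors $\psi_1,\psi_2,\psi_3$ and rank-one matrices $X_{uv}$ of norm one, depending only on $q$ and $\ve$, such that
\[
 \langle\cF_p^{(\theta)}(X_{uv})\psi_u,\psi_v\rangle\ge1-C\ve\log\frac1{q\ve},\qquad 1\le u<v\le3,\quad0\le\theta\le\ve.
\]
\end{enumerate}
Consequently, $1-H_{p,\theta}\le C\Psi(q,\vartheta)$.
\end{proposition}
\begin{proof}
For (1), take the matrix unit at $\Sigma_0(0,0;0,0)$. The pairing equals $c_0(q)$.

For (2), let $g_L$ be the $\ell^2(\bZ)$-normalization of $x\mapsto(L-|x|)_+$, where $L>0$.
Translation by an integer $x$ changes $g_L$ by at most $C|x|/L$ in norm.
Put $L_i=\ve^i/\log(1/q)$ and $N=\lceil3L_0(1+\log(1/\ve))\rceil$. Define
\begin{gather*}
 \psi_1(r,s)=g_{L_0}(r)g_{L_2}(s),\qquad \psi_2(r,s)=g_{L_1}(r+N)g_{L_1}(s),\\
 \psi_3(r,s)=g_{L_2}(r-s+2N)g_{L_0}(s).
\end{gather*}
Fix $u<v$ and let $Y=|\psi_u\rangle\langle\psi_v|$.
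Every frequency $n$ of $Y$ satisfies $N-3L_0\le-n\le2N+3L_0$. Hence
\[
 q^{|n|}\le\ve^3,\qquad 1-q^{2\kappa\theta|n|}\le C\ve\log\frac1{q\ve}.
\]
Let $SY(r,s;r',s')=Y(r,s+1;r',s'+1)$.
Then $\|SY-Y\|_2\le\min\{2,C/L_2\}\le C(1-q)\ve^{-2}$.
By \eqref{eq:form} and \eqref{eq:symbol},
\[
 B_\theta(X,Y)=\sum_{\bi}X(\bi)Y'(\Sigma_0\bi),\qquad Y'=\sum_nq^{2\kappa\theta|n|}G_{|n|}(S)Y_n.
\]
Now \eqref{eq:G} gives $\|Y'-Y\|_2\le C\ve\log\frac1{q\ve}$.

It remains to approximate $Y\circ\Sigma_0$ within $C\ve$ in $S_2$ by a real rank-one matrix of norm one.
With $s=1+k'-\ell'$, we have
\[
 Y(\Sigma_0\bi)=\psi_u(\ell-\ell',s)\,\psi_v(\ell-k-1+s,\,s-k).
\]
Put $\ell_v=1-(v-1)N$ and
\[
 X_{uv}(\bi)=\psi_u(\ell_v-\ell',s)\,\psi_v(\ell-k-1,-k).
\]
This is a unit function of $(k',\ell')$ times a unit function of $(k,\ell)$.
To compare the two, use $(k,\ell,\ell',s)$ as coordinates.
The factor $\psi_u$ vanishes unless $|s|<L_{3-u}$, and translation by $(s,s)$ changes $\psi_v$ by at most $C|s|/L_{3-v}\le C\ve$.
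Summing first over $\ell'$, we see that replacing the second factor costs $C\ve$.
The new second factor vanishes unless $|\ell-\ell_v|<2L_{v-1}$.
Translation by $(\ell-\ell_v,0)$ then changes $\psi_u$ by at most $CL_{v-1}/L_{u-1}\le C\ve$.
So replacing the first factor also costs $C\ve$.

The last assertion follows from (1), from (2) with $\ve=\vartheta$, and from (F2).
\end{proof}

\section{The sharp scaling Hausdorff--Young inequality}

By (F2), we assume $0<\theta\le1/2$ in the auxiliary results and in all proofs of this section.

\subsection{Structure of near extremizers}
Put $\mathsf n(X,Y)=\sup_n\|X_n\|_2\|Y_n\|_2$.

\begin{lemma}\label{lem:atom}
Suppose that $(X,Y)$ is $\ve$-extremal, with $\ve\le1/2$. Then
\[
 \mathsf n(X,Y)\ge c(1-q)^2\min\{1,\theta/\ve\}.
\]
\end{lemma}
\begin{proof}
For $0<\sigma\le1/2$, equations \eqref{eq:form}, \eqref{eq:symbol} and \eqref{eq:G} give
\[
 \mathsf b_\sigma(X,Y)\le\frac1{1-q^\gamma}\sum_nq^{2\kappa\sigma|n|}\|X_n\|_2\|Y_n\|_2\le\frac{C\,\mathsf n(X,Y)}{\sigma(1-q)^2}.
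\]
Take $\sigma=\min\{1/2,\theta/\ve\}$. By \eqref{eq:three}, $\mathsf b_\sigma(X,Y)\ge(1-\ve)^{1/\ve}\ge1/4$.
\end{proof}

\begin{definition}
A \emph{model pair} of degree $m$ is a pair $(X^0,Y^0)$ of matrices of degree $m$ whose only nonzero blocks in \eqref{eq:sector} are
\[
 x_{\ell_0}(k,k')=f(k)g(k'),\qquad y_{s_0}(k,k')=\overline{f(k)g(k')},
\]
where $\ell_0+s_0=m+1$ and $f,g$ are unit vectors in $\ell^2(\bZ)$.
We put $\mu=\min\{\|f\|_\infty,\|g\|_\infty\}$.
\end{definition}

Both members of a model pair are rank-one partial isometries, and $\|X^0_n\|_2\le\mu$ for every $n$.

\begin{proposition}\label{prop:structure}
Suppose that $(X,Y)$ is an $\ve$-extremal pair of finite matrices for $(p,\theta)$, with $\ve$ small.
Then $\widetilde X=w_X|X|^{3p/4}$ and $\widetilde Y=w_Y|Y|^{3p/4}$ form a $C\ve$-extremal pair for $(4/3,\theta)$, and at least one of the following holds.
\begin{enumerate}
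\item $\mathsf b_{1/2}(\widetilde X,\widetilde Y)+\mathsf n(\widetilde X,\widetilde Y)\prec\ve$, where $\mathsf b_{1/2}$ is taken at exponent $4/3$.
\item $q\,\mathsf b_{1/2}(X,Y)\prec\ve$, and $\|X-X^0\|_p+\|Y-Y^0\|_p\prec\ve$ for some model pair.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: change of exponent.}
In \eqref{eq:form}, replace the kernel by $q^{zj-(1-z)\theta n}\mathsf a(j,n)$, replace $X$ by $w_X|X|^{p(1-z/2)}$, and replace $Y$ in the same way.
This defines an analytic function $\Phi(z)$.
The imaginary part of $z$ contributes to the kernel a character of the indices, which can be absorbed by diagonal unitaries.
Hence (F1), at the exponent $2/(2-\Re z)$, gives $|\Phi|\le1$ for $0<\Re z<1$.
Harnack's inequality now gives $1-\Re\Phi(1/2)\le C(1-\Re\Phi(\gamma))\le C\ve$.
This is the first assertion.

\emph{Step 2: concentration in one degree.}
By \eqref{eq:sym}, Proposition~\ref{prop:dich} applies to $(\widetilde X^\flat,\widetilde Y^\flat)$ and to $(\widetilde Y^\flat,\widetilde X^\flat)$.
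Suppose that its first alternative holds for one of these pairs, and let $Z$ be the first member of that pair.
The eigenprojections $P_k$ of $\bk$ then satisfy $\|P_kZ\|_\infty\prec\ve$. Hence
\[
 \|Z_n\|_2^2\le\|Z_n\|_\infty^{2/3}\|Z_n\|_{4/3}^{4/3}\le\sup_k\|P_kZ\|_\infty^{2/3}\prec\ve,
\]
and (1) follows.

Otherwise the second alternative holds for both pairs.
Write $\widetilde X=\xi a$ and $\widetilde Y=\eta b$ as in Section 4.
We have $|(\xi^\flat)^*|=|\xi|^\flat$ and $(z^{\bl})^\flat=z^{\bl-\bk}$.
So (P2) gives
\[
 \|[z^{\bk-\bl},a]\|_4+\|[z^{\bk-\bl},b]\|_4\prec\ve,\qquad z\in\T.
\]
Thus $R_z\widetilde X$ and $R_{\bar z}\widetilde Y$ are within $C\ve^c$ of $(R_z\xi)a$ and $(R_{\bar z}\eta)b$.
By \eqref{eq:sym} and Lemma~\ref{lem:rankone},
\[
 |1-\langle R_z\xi,\xi\rangle\langle R_{\bar z}\eta,\eta\rangle|\prec\ve.
\]
Integration over $\T$ gives $1-\sum_m\|\xi^{[m]}\|_2^2\|\eta^{[m]}\|_2^2\prec\ve$.
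Therefore, for a single $m$, both $\|R_z\xi-z^m\xi\|_2$ and $\|R_z\eta-z^m\eta\|_2$ are at most $C\ve^c$ for all $z$.
The Mazur map commutes with $z^{-m}R_z$.
Applying (P2) and averaging over $z$, we obtain
\[
 \|X-X^{[m]}\|_p+\|Y-Y^{[m]}\|_p\prec\ve.
\]

\emph{Step 3: the model pair.}
Let $x_\ell,y_s$ be the blocks of $X^{[m]},Y^{[m]}$.
We have $\Re B_\theta(X^{[m]},Y^{[m]})\ge1-\ve_1^2$ with $0<\ve_1\prec\ve$.
Call $n$ \emph{good} if $\|K_\theta(\cdot,n)\|\ge1-\ve_1$.
By \eqref{eq:sector}, the terms of \eqref{eq:mink} for which $k'-k$ is not good have sum at most $\ve_1$.
For good $n$, Proposition~\ref{prop:hankel} gives
\begin{equation}\label{eq:good}
 q^{|n|+1}\le\omega_{|n|}\prec\ve.
\end{equation}
If $\Re\zeta=1/2$, then $q\|K_\zeta(\cdot,n)\|\le q^{\kappa(|n|+1)}$.
Hence $q\,\mathsf b_{1/2}(X,Y)\prec\ve$.

A good $n$ cannot be positive, since then $1-\ve_1\le q^{\kappa n}\prec\ve$.
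Let $n=-N$ be good.
By \eqref{eq:good}, $\rho_N\le q^{\gamma(N+1)}\prec\ve$.
The ratio $\rho_N/(1-q)$ is at most $2\rho_N$ if $q\le1/2$, and at most $4\omega_N$ otherwise.
Also $q^{2\kappa\theta N}\ge1-\ve_1$.
So \eqref{eq:G} shows that the symbol of $K_\theta(\cdot,n)$ is uniformly within $C\ve^c$ of one.
Consequently,
\begin{equation}\label{eq:match}
 1-\Re\sum_{\ell,k,k'}x_\ell(k,k')\,y_{m+1-\ell}(k,k')\prec\ve.
\end{equation}
In particular, $1-\|X^{[m]}\|_2\prec\ve$.
Since $\|X^{[m]}\|_2^2\le\max_\ell\|x_\ell\|_\infty^{2-p}$, some block $x_{\ell_0}$ has a singular value at least $1-C\ve^c$.
The corresponding singular vectors determine $f,g$, and hence a model pair.
By (P1), $\|X^{[m]}-X^0\|_p\prec\ve$.
Substituting this in \eqref{eq:match} gives $1-\Re\Tr(Y^{0*}Y^{[m]})\prec\ve$.
A second use of (P1) proves (2).
\end{proof}

\subsection{Linearization at a model pair}
For a rank-one partial isometry $E$, put
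\[
 \mathcal L_E(U)=U-(1-EE^*)U(1-E^*E).
\]
This is an orthogonal projection on $S_2$, and its values have rank at most two.

\begin{lemma}\label{lem:linear}
Suppose that $A,A'\in S_{p'}$ have the same singular values and lie within a small distance $\ve$ of $E$. Then
\[
 \|N_{p'}(A)-N_{p'}(A')-\mathcal L_E(A-A')\|_p\le C\ve^c\|A-A'\|_{p'}.
\]
\end{lemma}
\begin{proof}
Let $\Pi(A)=AQ(A)$, where $Q(A)$ is the Riesz projection of $A^*A$ for the circle $|z-1|=1/2$.
The resolvent formula shows that $\Pi$ has bounded first and second derivatives near $E$ in operator norm, and that its derivative at $E$ is $\mathcal L_E$.
Hence
\[
 \|\Pi(A)-\Pi(A')-\mathcal L_E(A-A')\|_p\le C\ve\|A-A'\|_\infty,
\]
because the operator on the left has rank at most four.
Put $A_1=A-\Pi(A)$ and $A_1'=A'-\Pi(A')$. Then
\[
 N_{p'}(A)=\|A\|_{p'}^{1-p'}\bigl(\|A\|_\infty^{p'-2}\,\Pi(A)+A_1|A_1|^{p'-2}\bigr).
\]
The two scalar factors are $1+O(\ve)$, and they are the same for $A'$.
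In $S_{p'}$, the operators $A_1,A_1'$ have norm at most $C\ve$ and distance at most $C\|A-A'\|_{p'}$.
By (P2) and homogeneity, the last terms for $A$ and $A'$ differ by at most $C\ve^{p'-2}\|A-A'\|_{p'}$ in $S_p$.
\end{proof}

\begin{lemma}\label{lem:tangent}
Suppose that $(X^0,Y^0)$ is an $\ve$-extremal model pair of degree $m$, with $\ve$ small.
If $U=\mathcal L_{X^0}U$, $V=\mathcal L_{Y^0}V$ and $U^{[m]}=V^{[m]}=0$, then
\[
 |B_\theta(U,V)|\le(1-\mu^4/2+C\ve^c)\|U\|_2\|V\|_2.
\]
\end{lemma}
\begin{proof}
Since $U\perp X^0$, it is the orthogonal sum of $U_1=U|X^0|$ and $U_2=|X^{0*}|U$.
Decompose $V$ in the same way.
Lemma~\ref{lem:rankone} for $(X^0,Y^0)$ gives $|B_\theta(U_1,V_1)|\le C\ve^c\|U_1\|_2\|V_1\|_2$.
Applying $\flat$ gives the same bound for $(U_2,V_2)$.

For the mixed term, write
\begin{align*}
 U_1(k,\ell;k',\ell')&=u(k,\ell)\,g(k')\,1_{\{\ell'-k'=\ell_0-m\}},\\
 V_2(r,s;r',s')&=\overline{g(m-r)}\,1_{\{s=s_0\}}\,v(r',s').
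\end{align*}
Right multiplication by $|X^0|$ preserves degrees, so $u(\cdot,\ell_0)=0$.
Only $j=0$ contributes to \eqref{eq:form}, and
\[
 B_\theta(U_1,V_2)=\sum_{k,\ell}u(k,\ell)\,v(\ell-\ell_0+m-k,s_0-k)\sum_{k'}K_\theta(0,k'-k)\,g(k')\,\overline{g(k'-\ell+\ell_0)}.
\]
Here $|K_\theta|\le1$.
For an integer $e\ne0$, telescope in both directions from a point where $|g|$ is largest. This gives
\[
 2\mu^2\le\sum_k\bigl||g(k)|^2-|g(k+e)|^2\bigr|\le2\bigl\||g|-|g(\cdot+e)|\bigr\|_2.
\]
Hence $\sum_k|g(k)g(k+e)|\le1-\mu^4/2$, and so $|B_\theta(U_1,V_2)|\le(1-\mu^4/2)\|U_1\|_2\|V_2\|_2$.
The pair $(Y^0,X^0)$ is also a model pair, with the same $\mu$.
So the same bound holds for $B_\theta(U_2,V_1)=B_\theta(V_1,U_2)$.
Add the four estimates and apply Cauchy--Schwarz.
\end{proof}

\subsection{The sharp constant and the size of the gap}

\begin{theorem}\label{thm:exact}
For every $1<p<2$ there are $c_p,D_p>0$ with the following property.
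Suppose that $0<q<1$, $0<\theta<1$ and $\min\{q,\vartheta\}\le c_p(1-q)^{D_p}$. Then
\[
 H_{p,\theta}=\max_{N\ge0}\,q^{(2/p-1)\vartheta N}h_{p,N}.
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:degree}, it suffices to prove $H_{p,\theta}\le M_{p,\theta}$.
We choose $D=D_p$ large and then $c_p$ small.
The constants in the preceding results do not depend on these choices.

By Proposition~\ref{prop:test}, $H_{p,\theta}>1-\ve$ for $\ve=C\Psi(q,\theta)$.
Since $\Psi(q,\theta)\le C\min\{q,\theta\}^{1/2}$, the choice of $c_p$ makes $\ve$ as small as we wish, and gives
\[
 \ve\le\min\{q,\theta\}^{1/3}\le(1-q)^{D/3},\qquad
 \frac\ve\theta\le C\log\frac1{q\theta}\le C\log\frac1\ve.
\]
Take a sequence of $\ve$-extremal pairs $(X,Y)$ of finite matrices with $\Re B_\theta(X,Y)\to H_{p,\theta}$.
Below, $o(1)$ refers to this sequence, with $p,q,\theta$ fixed, and is uniform in $z\in\T$.

By Lemma~\ref{lem:atom}, both $\mathsf n(X,Y)$ and $\mathsf n(\widetilde X,\widetilde Y)$ are at least $c\,\ve^{6/D}/\log(1/\ve)\ge\ve^{7/D}$.
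For large $D$, this excludes alternative (1) of Proposition~\ref{prop:structure}.
So $(X,Y)$ is within $C\ve^c$ of a model pair $(X^0,Y^0)$ of some degree $m$.
This pair is $C\ve^c$-extremal, and
\[
 \mu\ge\mathsf n(X,Y)-C\ve^c\ge\ve^{8/D}.
\]
For large $D$, each error $C\ve^c$ below is therefore an arbitrarily small fraction of $\mu^4$.

Write $\cF=\cF_p^{(\theta)}$. For $z\in\T$, put
\[
 X'=z^{-m}R_zX,\quad Y'=z^mR_{\bar z}Y,\qquad U=X'-X,\quad V=Y'-Y.
\]
Then $U^{[m]}=V^{[m]}=0$ and $B_\theta(X',Y')=B_\theta(X,Y)$.
By (P1),
\[
 Y=N_{p'}(\cF X)^*+o(1),\qquad Y'=N_{p'}(\cF X')^*+o(1)
\]
in $S_p$.
By \eqref{eq:sym}, $\cF X'=z^{-m}z^{\bk-\bl}(\cF X)z^{\bl}$, which has the same singular values as $\cF X$.
Both operators are within $C\ve^c$ of $Y^{0*}$, by (P1) and the equality $\|X'-X^0\|_p=\|X-X^0\|_p$.
Apply Lemma~\ref{lem:linear}, and then interchange $X$ and $Y$.
With $\mathcal E=C\ve^c(\|U\|_p+\|V\|_p)+o(1)$, we obtain
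\begin{equation}\label{eq:EL}
 \|V-\mathcal L_{Y^0}((\cF U)^*)\|_p\le\mathcal E,\qquad \|U-\mathcal L_{X^0}((\cF V)^*)\|_p\le\mathcal E.
\end{equation}

Put $U'=\mathcal L_{X^0}U$ and $V'=\mathcal L_{Y^0}V$.
The maps $1-\mathcal L_E$ are contractive on $S_p$, so $\|U-U'\|_p,\|V-V'\|_p\le\mathcal E$.
The two projections commute with every $R_z$, so $U'$ and $V'$ have no part of degree $m$.
Pair the first estimate in \eqref{eq:EL} with $V'$, and use $\|V'\|_p\le2\|V'\|_2$. This gives
\[
 \|V'\|_2^2\le|B_\theta(U',V')|+3\mathcal E\|V'\|_2.
\]
By Lemma~\ref{lem:tangent}, $\|V'\|_2\le(1-\mu^4/4)\|U'\|_2+3\mathcal E$.
The same holds with $U'$ and $V'$ interchanged.
Adding the two inequalities, we find
\[
 \|U\|_p+\|V\|_p\le C\mu^{-4}\mathcal E\le\tfrac12(\|U\|_p+\|V\|_p)+o(1).
\]
Thus $U,V=o(1)$.
Averaging over $z$ gives $X-X^{[m]}=o(1)$ and $Y-Y^{[m]}=o(1)$.
Proposition~\ref{prop:degree} now gives $H_{p,\theta}\le M_{p,\theta}$.
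\end{proof}

\begin{theorem}\label{thm:gap}
There are absolute constants $c,C>0$ such that, for all $0<q<1$, $1<p<2$ and $0<\theta<1$,
\[
 c\,(p-1)(2-p)\,\Psi(q,\vartheta)\le1-H_{p,\theta}\le C\,\Psi(q,\vartheta).
\]
\end{theorem}
\begin{proof}
The right inequality is in Proposition~\ref{prop:test}.
For the left one, we may take $p=4/3$ by \eqref{eq:reduce}.
There is an absolute $q_0>0$ such that Theorem~\ref{thm:exact} applies to every $\theta$ when $q\le q_0$.

Suppose that $q\le q_0$. By Proposition~\ref{prop:hankel}, $-\log h_{p,0}\ge cq^2$.
For $N\ge1$, put $u=N\log(1/q)\ge\log(1/q)$. Since $\omega_N^2\ge q^{4N}$,
\[
 -\log(q^{2\kappa\theta N}h_{p,N})\ge c(\theta u+e^{-4u})\ge c\,\theta\log\frac1{q\theta}.
\]
The last step follows by considering separately $u\ge\frac18\log\frac1\theta$ and $u<\frac18\log\frac1\theta$.
Thus $1-H_{p,\theta}=1-M_{p,\theta}\ge c\Psi(q,\theta)$.

Suppose that $q>q_0$.
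For any small $\ve>1-H_{p,\theta}$, choose an $\ve$-extremal pair of finite matrices.
Here $(\widetilde X,\widetilde Y)=(X,Y)$, so both alternatives of Proposition~\ref{prop:structure} give $\mathsf b_{1/2}(X,Y)\prec\ve$.
By Lemma~\ref{lem:log}, $\ve\ge c\,\theta\log(1/\theta)\ge c\Psi(q,\theta)$.
\end{proof}

\begin{corollary}
Suppose that $1<p<2$.
\begin{enumerate}
\item For fixed $q$, as $\vartheta\to0$,
\[
 H_{p,\theta}=1-\Bigl(\frac1p-\frac12\Bigr)\vartheta\log\frac1\vartheta+O_{p,q}(\vartheta).
\]
\item For small $q$, there is $\theta_*=(q^2+O_p(q^3))/\log(1/q)$ such that
\[
 H_{p,\theta}=h_{p,0}=1-\Bigl(\frac2p-1\Bigr)q^2+O_p(q^3)\qquad\text{for }\theta_*\le\theta\le1-\theta_*,
\]
while $H_{p,\theta}>h_{p,0}$ for all other $\theta$.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:exact} applies in both cases.
In (1), Proposition~\ref{prop:hankel} shows that $-\log h_{p,N}$ is comparable to $q^{2N}$, with constants depending on $p,q$.
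For every fixed $A>0$,
\[
 \min_{N\ge0}\bigl(2\kappa\vartheta N\log(1/q)+Aq^{2N}\bigr)=\kappa\vartheta\log(1/\vartheta)+O(\vartheta),
\]
which proves (1).
In (2), the term $N=0$ is maximal exactly when
\[
 \vartheta\ge\theta_*:=\sup_{N\ge1}\frac{\log(h_{p,N}/h_{p,0})}{2\kappa N\log(1/q)}.
\]
Now use $h_{p,N}\le1$, $h_{p,1}=1-O(q^4)$ and the expansion of $h_{p,0}$.
\end{proof}

\begin{proposition}\label{prop:fail}
After decreasing $c_p$ and increasing $D_p$, we have $H_{p,\theta}>M_{p,\theta}$ whenever $(1-q)^{1/D_p}\le\vartheta\le c_p$.
\end{proposition}
\begin{proof}
We may assume that $q\ge1/2$ and $\vartheta\le1/4$.
If $\omega_N\ge1$, then $h_{p,N}\le1-c$ by Proposition~\ref{prop:hankel}.
Otherwise $q^N\le4(1-q)\le\vartheta^{D_p-1}$. Hence
\[
 1-M_{p,\theta}\ge c\min\{1,(D_p-1)\vartheta\log(1/\vartheta)\}.
\]
On the other hand, $1-H_{p,\theta}\le C\vartheta\log(1/\vartheta)$ by Proposition~\ref{prop:test}.
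This is smaller when $D_p$ is large and $c_p$ is small.
\end{proof}

\section{The scaling Young inequality}

Suppose that $1<p,s<2$, $2\le r<\infty$ and $1+1/r=1/p+1/s$.
For $\boldsymbol\theta\in[0,1]^3$, the Region~II convolution $\mathsf C^{\boldsymbol\theta}_{p,s}:S_p\times S_s\to S_r$ of \cite[Section 7.1]{WY} is determined by
\begin{equation}\label{eq:young}
 \Tr\bigl(\mathsf C^{\boldsymbol\theta}_{p,s}(X,Y)Z^*\bigr)
 =\Tr\bigl(\cF_p^{(\theta_1)}(X)\,\cF_s^{(\theta_2)}(Y)\,\cF_{r'}^{(\theta_3)}(Z)^*\bigr).
\end{equation}
As shown there, it depends only on the effective point $(\kappa_p\theta_1+\kappa_{r'}\theta_3,\ \kappa_s\theta_2+\kappa_{r'}\theta_3)$.
These points fill a polygon $\Omega_{p,s}\subset[0,1/2]^2$.
For $r>2$ it is a hexagon, whose vertices are the images of the corners of the cube other than $(0,0,1)$ and $(1,1,0)$.
For $r=2$ it is a rectangle, and $\theta_3$ has no effect.

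\begin{theorem}\label{thm:young}
Let $\mathsf d$ be the $\ell^\infty$ distance from the effective point of $\boldsymbol\theta$ to the nearest vertex of $\Omega_{p,s}$, and put $\Psi(q,0)=0$.
Then, for all $0<q<1$,
\[
 c\,\Psi(q,\mathsf d)\le1-\|\mathsf C^{\boldsymbol\theta}_{p,s}\|\le C\,\Psi(q,\mathsf d),
\]
where $c,C>0$ depend only on $p$ and $s$.
\end{theorem}
\begin{proof}
Note that $\mathsf d\le1/2$.
We use the elementary fact that $\Psi(q,t)\le C'\Psi(q,t')$ whenever $t,t'\in[0,1/2]$ and $t\le Ct'$.

For the left inequality, put $\vartheta_i=\min\{\theta_i,1-\theta_i\}$, and omit $i=3$ if $r=2$.
We may assume that some $\vartheta_i\ge\mathsf d/2$.
Indeed, otherwise the corner nearest to $\boldsymbol\theta$ does not map to a vertex.
Then $r>2$, and this corner is $(0,0,1)$ or $(1,1,0)$.
We can move $\boldsymbol\theta$ into the cube along $\pm(1/\kappa_p,1/\kappa_s,-1/\kappa_{r'})$ until some $\vartheta_i=1/4$, and this does not change the effective point.
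By H\"older's inequality, $\|\mathsf C^{\boldsymbol\theta}_{p,s}\|\le H_{p,\theta_1}H_{s,\theta_2}H_{r',\theta_3}$.
Now apply Theorem~\ref{thm:gap}.

For the right inequality, let $A_1,A_2,A_3$ be the three factors on the right of \eqref{eq:young}, with $X,Y,Z$ of norm one.
Suppose that unit vectors $v_1,v_2,v_3$ and $v_4=v_1$ satisfy
\begin{equation}\label{eq:cycle}
 \Re\langle A_iv_{i+1},v_i\rangle\ge1-\ve,\qquad i=1,2,3.
\end{equation}
Expand $\Tr(A_1A_2A_3)$ in the blocks of Lemma~\ref{lem:block}.
The leading term has modulus at least $1-3\ve$.
Six terms contain two off-diagonal blocks, and each is at most $2\ve$ in modulus.
The last term is at most $C\ve^{1/p'+1/s'+1/r}=C\ve$.
Hence \eqref{eq:cycle} implies $\|\mathsf C^{\boldsymbol\theta}_{p,s}\|\ge1-C\ve$.

Proposition~\ref{prop:test}(1) provides \eqref{eq:cycle} with $v_i=e_{0,0}$ and $\ve=Cq^2$.
It remains to prove the bound $C\mathsf d\log\frac1{q\mathsf d}$, and for this we may assume that $\mathsf d$ is small.
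At a vertex of $\Omega_{p,s}$, the nonzero images of the cube edges leaving the corresponding corner point into an open half-plane.
Therefore $\boldsymbol\theta$ lies within $C\mathsf d$ of a corner $\mathbf e\notin\{(0,0,1),(1,1,0)\}$.
When $r=2$, we choose $\theta_3$ so that this holds.

There is a permutation $\pi$ of $\{1,2,3\}$ such that the inequalities $\pi(2)<\pi(1)$, $\pi(3)<\pi(2)$ and $\pi(3)<\pi(1)$ hold exactly when $e_1=0$, $e_2=0$ and $e_3=0$, respectively.
Take the vectors of Proposition~\ref{prop:test}(2) with a parameter $t\in(C\mathsf d,1/2]$, and put $v_i=\psi_{\pi(i)}$.
Use the matrices $X_{uv}$ for the coordinates with $e_i=0$, and their images under $\mathcal J$ for those with $e_i=1$.
By (F2), this provides \eqref{eq:cycle} with $\ve=Ct\log\frac1{qt}$.
Let $t$ decrease to $C\mathsf d$.
\end{proof}

\end{document}
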